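\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\iA}{\mathcal{A}}
\newcommand{\iB}{\mathcal{B}}
\newcommand{\iC}{\mathcal{C}}
\newcommand{\iD}{\mathcal{D}}
\newcommand{\iG}{\mathcal{G}}
\newcommand{\iH}{\mathcal{H}}
\newcommand{\iI}{\mathcal{I}}
\newcommand{\iJ}{\mathcal{J}}
\newcommand{\iK}{\mathcal{K}}
\newcommand{\iL}{\mathcal{L}}
\newcommand{\iM}{\mathcal{M}}
\newcommand{\iN}{\mathcal{N}}
\newcommand{\iR}{\mathcal{R}}
\newcommand{\iX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
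\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{rmq}{Remark}[section]
\newtheorem{assume}{Assumption}[section]

\title{Chaos and arbitrary finite dimensional dynamics for a diffusion-growth-fragmentation equation in a chemostat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider one strain of mass-structured cells feeding on one resource in a chemostat with constant inflow. The model is a growth-fragmentation equation, with or without a Feller-type diffusion, coupled to the resource through Monod kinetics and a constant yield. When single cells grow exponentially, the resource and the biomass always converge. We prove that growth laws arbitrarily close to the exponential one produce every finite dimensional dynamics. Given any vector field on any closed manifold, we construct monotone coefficients for which the system has an exponentially attracting invariant manifold. On this manifold the resource oscillates, and the squared amplitudes of its harmonics follow the given field, up to a change of time scale and an arbitrarily small $\iC^1$ error. In particular, the culture can be chaotic and can have any finite number of coexisting attractors.
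\medskip

\noindent\textbf{keywords} Growth-fragmentation equation coupled with resource $\cdot$ Long time behavior $\cdot$ Renewal formula $\cdot$ Multiple Hopf bifurcation $\cdot$ Realization of vector fields $\cdot$ Chaos.
\end{abstract}

\section{Introduction}

In the chemostat of Monod \cite{monod} and of Novick and Szilard \cite{novick}, a culture is fed and diluted at a constant rate in order to hold it in a steady state. The unstructured model supports this use: a single strain with Monod kinetics always converges to an equilibrium \cite{smith}. We ask what remains of this conclusion when the cells are distinguished by their mass $x\in\R_+$. Their density $u_t$ and the resource concentration $R_t$ then solve
\begin{equation}\label{PDE}
\left\{\begin{array}{l}
\displaystyle \partial_tu_t=f(R_t)\Big[\delta\,\partial_x^2\big(D(x)u_t\big)-\partial_x\big(\tau(x)u_t\big)\Big]+\iG^\dag[bu_t]-u_t,\vspace{0.2cm}\\
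\displaystyle \dot R_t=r-R_t-f(R_t)\int_0^\infty\tau(x)u_t(x)dx,\vspace{0.2cm}\\
\displaystyle \big(\tau u_t-\delta\,\partial_x(Du_t)\big)_{|x=0}=0 .
\end{array}\right.
\end{equation}
A cell grows at mean speed $f(R)\tau(x)$, with fluctuations of intensity $\delta\geq0$, and it takes this mass from the resource. It divides at rate $b(x)$ into two cells of masses $\alpha x$ and $(1-\alpha)x$, where $\alpha$ has a symmetric law $M$. Thus $\iG^\dag$ is the adjoint of
\[
\iG[\psi](x)=-\psi(x)+2\int_0^1\psi(\alpha x)M(d\alpha).
\]
The feed has concentration $r$. Cells and resource leave the vessel at the same rate $1$, and there is no other mortality.

Tchouanti \cite{tch} derived systems of this form from an individual-based model and proved that they are well posed on bounded time intervals. For $\delta=0$, (\ref{PDE}) is the population balance model of Fredrickson, Ramkrishna and Tsuchiya \cite{frt}, whose stochastic derivation is due to Campillo and Fritsch \cite{cf}. Convergence to an equilibrium is known in cases that reduce to ordinary differential equations (see Diekmann et al.\ \cite{dlam} for a division rate proportional to $f(R)$, Heijmans \cite{heij} for $\tau(x)=x$, or Engler, Pr\"uss and Webb \cite{epw} for the prion equation with constant $\tau$ and linear $b$). For other coefficients it serves as a working hypothesis, for instance in adaptive dynamics \cite{ccf,fco}. In the opposite direction, Gabriel \cite{gab12} obtained periodic solutions for a variant in which the growth speed also depends on a moment of the population, and he raised the question of classifying the behaviors of that variant \cite{gab15}. Oscillations caused by synchronized cell cycles have been observed in simulations and experiments \cite{pascual,massie} and studied in phase models \cite{young}. We know of no earlier proof of chaos for (\ref{PDE}).

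We show that the long time behavior of (\ref{PDE}) is as varied as that of finite dimensional flows. Up to a small error and to fast rotating phases, every vector field on a closed manifold appears on an attracting invariant manifold of the system. This holds with a Monod function $f$, a non-decreasing division rate, a smooth kernel concentrated near $1/2$, and a non-decreasing growth law that is as close as we wish to $\tau(x)=x$ on any given compact range of positive masses. For $\tau(x)=x$ itself, the resource and the biomass solve the unstructured model and therefore converge.

Results of this kind go back to Smale \cite{smale} for competing species and to Pol\'a\v{c}ik \cite{pol} for scalar parabolic equations. We use the strategy of realizing vector fields on invariant manifolds, and we borrow a slow-fast construction from Vakulenko \cite{vak} (see also \cite{kv}). Choi and LeBlanc \cite{choi} realized the radial part of multiple Hopf normal forms in delay equations by choosing a nonlinear function of several delayed values. The difficulty here is that there is no such function to choose: the cells interact only through the scalar $R$ and the Monod law. We find the missing parameters in the cell cycle. When division is precise, the harmonics of the cycle are only weakly damped (compare \cite{jaf}). We prove that the resource shifts the eigenvalue of the $l$-th harmonic in proportion to the $l$-th Fourier coefficient of the deviation from exponential growth. Any finite number of these eigenvalues can thus be prescribed. We put some of them on the imaginary axis and use the others to control the nonlinear interactions between the critical modes.

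Section 2 gives the assumptions and the main theorem. In Section 3, we compute the spectrum of the steady state from a renewal formula for the mass of a cell. In Section 4, we choose the coefficients so as to obtain a prescribed system of amplitude equations. In Section 5, we show that these equations contain every flow, and we construct the attracting manifold. The appendices contain two technical lemmas and the classical theorems on invariant manifolds that we use.

\paragraph{Notations}
\begin{itemize}
\item $\langle u,\psi\rangle=\int_0^\infty u\psi\,dx$, the symbol $\dag$ denotes the adjoint for this pairing, and $\id(x)=x$.
\item $\|\psi\|=\sup_{x\geq0}|\psi(x)|/(1+x^2)$.
\item $T=\ln2$ and $\omega_l=2\pi l/T$ for $l\in\mathbb Z$. The torus $(\R/2\pi\mathbb Z)^N$ is denoted by $\TT^N$.
\item $C$ and $c$ are positive constants whose values may vary.
\end{itemize}

\section{The model and the realization theorem}

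In this section, we fix the class of coefficients and the phase space, and we state the main result.

\subsection{Description}

\begin{assume}\label{ass}\leavevmode
\begin{itemize}
\item[\textsc{(A.1)}] The functions $\tau$ and $D$ are smooth, non-decreasing and constant for large $x$. The function $\tau$ is positive and constant near $0$, $D(x)=x$ on $[0,2]$, and $0\leq\delta<\tau(0)/2$.
\item[\textsc{(A.2)}] The rate $b$ is smooth, non-decreasing, zero on $[0,1]$ and equal to a positive constant for large $x$. The law $M$ is symmetric about $1/2$ and has a smooth density supported in $[1/3,2/3]$.
\item[\textsc{(A.3)}] $f(R)=f_\infty R/(K+R)$ for some $f_\infty,K>0$.
\end{itemize}
\end{assume}

Set $\beta=\tau(0)/\delta$ if $\delta>0$ and $\beta=1$ if $\delta=0$. We take the densities in
\[
\iH=L^2\big(\R_+,\,x^{1-\beta}(1+x)^{\beta+6}dx\big)\subset L^1\big(\R_+,(1+x^2)dx\big).
\]
Let $\iA\psi=\tau\psi'+\delta D\psi''$. As in \cite{dlam}, we use the time $s$ given by $ds=f(R_t)dt$. The system becomes
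\begin{equation}\label{semi}
\partial_su=\iA^\dag u+\frac{\iG^\dag[bu]-u}{f(R)},\qquad \frac{dR}{ds}=\frac{r-R}{f(R)}-\langle u,\tau\rangle .
\end{equation}
The operator $\iA^\dag$ generates a positive $\iC_0$ semi-group on $\iH$ (see Appendix \ref{appB}) and the other terms are smooth on $\iH\times(0,\infty)$. The mild solutions therefore form a local semi-flow on this set, which preserves $u\geq0$.

\subsection{Main result}

\begin{theorem}\label{main}
Let $F$ be a $\iC^1$ vector field on a compact Riemannian manifold $\iX$ without boundary. Let $\gamma>0$ and let $L\geq4$ be an integer. There exist $r>0$ and coefficients satisfying Assumption \ref{ass} and
\begin{equation}\label{close}
\|\tau-\id\|_{\iC^L([1/L,L])}\leq\gamma,
\end{equation}
an integer $N$, and a $\iC^1$ embedding of $\iX\times\TT^N$ into $\iH\times(0,\infty)$ whose image $\iM$ has the following properties.
\begin{enumerate}
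\item $\iM$ is invariant under (\ref{PDE}) and attracts one of its neighborhoods at an exponential rate. Every $(u,R)\in\iM$ satisfies $u\geq0$.
\item In the coordinates $(y,\vartheta)\in\iX\times\TT^N$, the system (\ref{PDE}) restricted to $\iM$ reads
\[
\dot y=c_0\big(F(y)+E(y,\vartheta)\big),\qquad\dot\vartheta=\Omega+E'(y,\vartheta),
\]
where $c_0>0$ and $\Omega\in\R^N$ are constant and $\|E\|_{\iC^1}+\|E'\|_{\iC^1}\leq\gamma$.
\end{enumerate}
One may require either $\delta=0$ or $\delta>0$.
\end{theorem}

\begin{coro}\label{cor}
Under Assumption \ref{ass} and (\ref{close}), with or without diffusion, the system (\ref{PDE}) can have an exponentially attracting compact invariant manifold of non-negative solutions on which the flow has positive topological entropy. It can also have arbitrarily many disjoint attractors of non-negative solutions.
\end{coro}

Both results are proved in Section \ref{secproof}.

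\begin{rmq}
The variable $y$ is visible in the resource. For an embedding of $\iX$ in some $\R^d$, its coordinates are, up to a common factor and a small error, the squared amplitudes of $d$ harmonics of $R_t$ (see (\ref{res})). These amplitudes and the constant $c_0$ are small, and the coefficients are finely tuned. After a change of units, $f$ can be any given Monod function; the dilution rate is then close to the maximal growth rate and the feed is rich. We make no claim about the size of the parameter region.
\end{rmq}

\begin{rmq}
Make the drift $f(R)\tau(x)$ positive near $R=0$, which does not affect the solutions near $\iM$. The convergence and uniqueness results of \cite[Theorems 2.1, 3.1 and 3.3]{tch} then apply. Every orbit on $\iM$ is thus, on bounded time intervals, the large population limit of an individual-based model.
\end{rmq}

\section{Spectrum of the steady state}\label{secspec}

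In this section, we describe the linearization at a steady state when the cells divide very close to the mass $1$ into nearly equal parts. We fix a smooth non-decreasing function $B$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.

\begin{assume}\label{asseps}\leavevmode
\begin{itemize}
\item[\textsc{(A.1)}] The functions $\tau$ and $D$ are as in Assumption \ref{ass}, and $\theta(x)=\int_{1/2}^xdy/\tau(y)$ satisfies $\theta(1)=T$.
\item[\textsc{(A.2)}] We are given $\sigma\geq0$ and a symmetric random variable $\xi$ with a smooth compactly supported density. For small $\eps>0$,
\[
\delta=\sigma\eps,\qquad b_\eps(x)=\frac1\eps B\Big(\frac{x-1}\eps\Big),\qquad M\textrm{ is the law of }\alpha=\frac12+\sqrt\eps\,\xi .
\]
\end{itemize}
\end{assume}

The constants below do not depend on $\eps$. The estimates and limits are also uniform when $\tau$ ranges over a smooth family, indexed by a compact set, whose members agree outside $[1/4,2]$.

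Let $X$ solve $dX_t=\tau(X_t)dt+\sqrt{2\delta D(X_t)}\,dW_t$. Let $\zeta_0$ be its hitting time of $1$, and let $\zeta_1<\zeta_2$ be the first two points of a Poisson process with conditional intensity $b_\eps(X_t)dt$. We take $\alpha$ independent of these variables. By Lemma \ref{lemA} in Appendix \ref{appA},
\begin{equation}\label{mom}
\sup_{x\geq1}\E_x\Big[\zeta_2^4+\sup_{t\leq\zeta_2}|X_t-x|^4\Big]\leq C\eps^4,\qquad\frac1\eps\E_1[\zeta_2-\zeta_1]\xrightarrow[\eps\to0]{}\mu,
\end{equation}
where $\mu=\mu(\sigma,\tau(1))$ is positive and continuous. We set
\[
D_*=\sigma\int_{1/2}^1\frac{x\,dx}{\tau(x)^3}+\frac{\E[\xi^2]}{2\tau(1/2)^2},\qquad\kappa=1-\frac{\tau(1)}{2\tau(1/2)},\qquad I_l=\int_{1/2}^1e^{-(1+i\omega_l)\theta(x)}dx .
\]

\subsection{A renewal formula for the resolvent}

Let $\iL=\iA+b_\eps\iG$. Division conserves mass, so $\iL\,\id=\tau$.

\begin{lemma}\label{renew}
For small $\eps$ and $\Re\Lambda>1/2$, there exist a function $\phi_\Lambda$, a linear form $U_\Lambda$ and an operator $\iR_\Lambda$, holomorphic in $\Lambda$ and bounded for $\|\cdot\|$ uniformly in $(\eps,\Lambda)$, such that
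\begin{equation}\label{resolv}
(\Lambda-\iL)^{-1}p=\frac{U_\Lambda(p)}{1-k(\Lambda)}\phi_\Lambda+\iR_\Lambda p,\qquad k(\Lambda)=2\E_1\big[e^{-\Lambda\zeta_1}\phi_\Lambda(\alpha X_{\zeta_1})\big].
\end{equation}
In this half-plane, the spectrum of $\iL^\dag$ is contained in $\{k=1\}$. The function $k$ is the Laplace transform of a positive measure. For some bounded real numbers $a_\eps$, it satisfies
\begin{align}
k(\Lambda)&=2^{1-\Lambda}\big[1+\eps(D_*\Lambda^2-a_\eps\Lambda)+O(\eps^{3/2})\big]&&\textrm{for bounded }\Lambda,\label{kexp}\\
|k(\Lambda)|&\leq k(\Re\Lambda)-c\min\big(1,\eps|\Im\Lambda|^2\big)&&\textrm{for }\Re\Lambda\leq2.\label{khigh}
\end{align}
\end{lemma}

\begin{proof}
\textbf{Step 1: Regeneration at the mass $1$.} For large real $\Lambda$, the Markov property shows that $\psi=(\Lambda-\iL)^{-1}p$ satisfies
\begin{align}
\psi(x)&=\E_x\Big[e^{-\Lambda\zeta_0}\psi(1)+\int_0^{\zeta_0}e^{-\Lambda t}p(X_t)dt\Big],&&x\leq1,\label{r1}\\
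\psi(x)&=\E_x\Big[2e^{-\Lambda\zeta_1}\psi(\alpha X_{\zeta_1})+\int_0^{\zeta_1}e^{-\Lambda t}p(X_t)dt\Big],&&x\geq1.\label{r2}
\end{align}
Now let $\Re\Lambda>1/2$ and regard $\psi(1)$ as a free parameter. Equation (\ref{r1}) determines $\psi$ on $[0,1]$. By (\ref{mom}), $2\E_x[(\alpha X_{\zeta_1})^2]\leq(1/2+O(\eps))x^2$ for $x\geq1$. Hence (\ref{r2}) is a contracting fixed point equation for $\psi$ on $(1,\infty)$, in the norm $\sup_{x>1}|\psi(x)|/x^2$. We obtain $\psi=\psi(1)\phi_\Lambda+\iR_\Lambda p$ with the stated bounds. The remaining condition is (\ref{r2}) at $x=1$. It reads $(1-k(\Lambda))\psi(1)=U_\Lambda(p)$, where
\begin{equation}\label{defU}
U_\Lambda(p)=\E_1\Big[2e^{-\Lambda\zeta_1}\iR_\Lambda p(\alpha X_{\zeta_1})+\int_0^{\zeta_1}e^{-\Lambda t}p(X_t)dt\Big].
\end{equation}
The Neumann series shows that $\phi_\Lambda(x)$ and $k(\Lambda)$ are Laplace transforms of positive measures, and that $U_\Lambda$ is positive for real $\Lambda$.

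By Lemma \ref{lemB}, the resolvent of $\iL$ on the dual of $\iH$ is meromorphic for $\Re\Lambda>0$, so (\ref{resolv}) extends by analytic continuation. The continuous functions with $\|p\|<\infty$ are dense in this dual, and every pole is therefore a zero of $1-k$.

\medskip\noindent\textbf{Step 2: Bounded frequencies.} On $[0,1]$ we have
\begin{equation}\label{wkb}
\phi_\Lambda(x)=e^{\Lambda(\theta(x)-T)}\Big(1+\delta\int_x^1\frac{y(\Lambda^2-\Lambda\tau'(y))}{\tau(y)^3}dy\Big)+O(\delta^2).
\end{equation}
Indeed, the explicit term equals $1$ at $x=1$ and its image under $\iA-\Lambda$ is $O(\delta^2)$, so Dynkin's formula applies. By (\ref{mom}), the event $\{X_{\zeta_1}>9/8\}$ contributes $O(\eps^4)$ to $k$. Outside this event, $\alpha X_{\zeta_1}\leq3/4$. The variable $\alpha X_{\zeta_1}-1/2$ has mean $O(\eps)$, second moment $\eps\E[\xi^2]+O(\eps^{3/2})$ and third absolute moment $O(\eps^{3/2})$. Expanding (\ref{wkb}) at $x=1/2$ and $e^{-\Lambda\zeta_1}$ at $\zeta_1=0$ gives (\ref{kexp}).

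We will also need a formula for derivatives. If $\psi$ is bounded and $\iA\psi=\Psi$ on $(0,1)$, integration of this equation gives
\begin{equation}\label{der}
\psi'(y)=\int_{[0,y]}\frac{\Psi}{\tau}\,d\pi_y,\qquad\pi_y([0,x])=\exp\Big(-\int_x^y\frac{\tau}{\delta D}\Big).
\end{equation}
Here $\pi_y$ is a probability measure that concentrates at $y$ as $\delta\to0$. It is the Dirac mass at $y$ if $\delta=0$.

\medskip\noindent\textbf{Step 3: High frequencies.} Write $\Lambda=a+i\omega$ with $a\leq2$. We have $|\phi_\Lambda|\leq\phi_a$ everywhere and $\phi_a\geq c$ on $[0,1]$. It is therefore enough to gain a factor $1-c\min(1,\eps\omega^2)$ on the event $\{\zeta_1\leq1,X_{\zeta_1}\leq9/8\}$, whose probability tends to $1$.

If $\sigma=0$, then $\phi_\Lambda=\phi_ae^{i\omega(\theta-T)}$ on $[0,1]$. Given $(\zeta_1,X_{\zeta_1})$, consider the law of $\theta(\alpha X_{\zeta_1})$, weighted by $\phi_a(\alpha X_{\zeta_1})$ and normalized. It is carried by an interval of length $C\sqrt\eps$ and its density is at most $C/\sqrt\eps$. The modulus of its characteristic function is thus at most $1-c\min(1,\eps\omega^2)$.

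If $\sigma>0$, set $g=|\phi_\Lambda|/\phi_a$. By the strong Markov property, $g$ is non-decreasing on $[0,1]$, and $g(1)=1$. It suffices to prove that $1-g(3/4)\geq c\,\delta\omega^2$ when $g(3/4)\geq1/2$. Let $q$ be the derivative of the argument of $\phi_\Lambda$ on $(3/4,1)$. The equation $\iA\phi_\Lambda=\Lambda\phi_\Lambda$ gives
\[
\delta xg''+\Big(\tau+2\delta x\frac{\phi_a'}{\phi_a}\Big)g'=\delta xq^2g,\qquad\delta x\big(|\phi_\Lambda|^2q\big)'+\tau|\phi_\Lambda|^2q=\omega|\phi_\Lambda|^2 .
\]
The ratio $\phi_a'/\phi_a$ is bounded by (\ref{der}). Fix a non-zero smooth function $\chi\geq0$ supported in $(3/4,1)$. Multiply the first identity by $\chi/x$ and the second by $\chi^2$, and integrate by parts once. Since $g'\geq0$, we get
\[
\delta\int\chi q^2\leq C\big(1-g(3/4)\big),\qquad|\omega|\leq C\int\chi|q| .
\]
The Cauchy-Schwarz inequality completes the proof.
\end{proof}

By Lemma \ref{renew}, $1-k$ has a simple real zero $\lambda=1+O(\eps)$, and no other zero with $\Re\Lambda\geq\lambda$. The residue of (\ref{resolv}) at $\lambda$ has rank one. Hence $\lambda$ is a simple eigenvalue of $\iL^\dag$, with a non-negative eigenvector $U\in\iH$ given by
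\[
\langle U,p\rangle=U_\lambda(p)/U_\lambda(\id).
\]
By Lemma \ref{lemB}, it is separated from the rest of the spectrum by a gap.

\subsection{The linearized system}

For $0<\eta<1$, we complete the choice of the coefficients by setting
\begin{equation}\label{coef}
b=\frac{b_\eps}\lambda,\qquad r=1+\frac1\eta,\qquad\frac1{f(R)}=\lambda(1-\eta n),\quad\textrm{where }n=1-\frac1R .
\end{equation}
This $f$ is a Monod function with $K=\eta/(1-\eta)$, and $(U/\eta,1)$ is a steady state. Let $\iB u=\iG^\dag[b_\eps u]-\lambda u$. In the variables $v=u-U/\eta$ and $Z=R+\langle u,\id\rangle-r$, the system (\ref{semi}) reads
\begin{equation}\label{sys}
\partial_sv=(\iL^\dag-\lambda)v-n\,\iB(U+\eta v),\qquad\frac{dZ}{ds}=-\lambda(1-\eta n)Z,\qquad R=1+Z-\langle v,\id\rangle .
\end{equation}
These equations also make sense for $\eta=0$. The variable $Z$ decays exponentially. On $\{Z=0\}$, the linear part is
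\[
\iJ v=(\iL^\dag-\lambda)v+\langle v,\id\rangle\,\iB U .
\]
It does not depend on $\eta$, and its essential growth bound is at most $-\lambda$. The determinant of this rank one perturbation is
\[
\Delta(z)=1-\langle\iB U,\psi_z\rangle=1+\frac\lambda z-\langle U,b_\eps\iG[\psi_z]\rangle,\qquad\psi_z=(\lambda+z-\iL)^{-1}\id .
\]
By the Weinstein-Aronszajn formula \cite[IV.6]{kato}, the algebraic multiplicity of $z$ for $\iJ$ equals its multiplicity for $\iL^\dag-\lambda$ plus the order of $\Delta$ at $z$, where poles count negatively.

Let $c_\eps=1+\eps(2D_*-a_\eps)/T$. For $l\neq0$ and $w\in\mathbb C$, we set
\begin{equation}\label{defe}
\mathsf z_l(w)=ic_\eps\omega_l+\frac{\eps D_*}Tw,\qquad e_l=\frac{\mu\kappa}{D_*}\,\frac{i\omega_l}{1+i\omega_l}\,\frac{I_l}{I_0}-\omega_l^2 .
\end{equation}

\begin{theorem}\label{spec}
Under Assumption \ref{asseps}, the following holds as $\eps\to0$.
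\begin{enumerate}
\item For each $l\neq0$ and locally uniformly in $w\neq-\omega_l^2$, the point $\mathsf z_l(w)$ is eventually outside the spectrum of $\iL^\dag-\lambda$, and
\[
\Delta(\mathsf z_l(w))\longrightarrow\Delta_l(w):=\frac{1+i\omega_l}{i\omega_l}\,\frac{w-e_l}{w+\omega_l^2}.
\]
\item On a fixed disc centered at $0$, the operator $\iJ$ has no spectrum and $|1/\Delta(z)|\leq C|z|$.
\item Every spectral value of $\iJ$ with non-negative real part is a simple eigenvalue of the form $\mathsf z_l(e_l+o(1))$ with $0<|l|\leq C$. There is at most one for each $l$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1: The division term.} Let $\Lambda=\lambda+z$, $\psi=(1-k(\Lambda))\psi_z$ and $\Psi=\iL\psi$. Since $\iL\,\id=\tau$, (\ref{resolv}) gives
\[
\Psi=U_\Lambda(\tau)\phi_\Lambda+(1-k(\Lambda))\iR_\Lambda\tau,\qquad\|\psi\|+\|\Psi\|\leq C .
\]
Set $Q(z)=\eps^{-1}\langle U,b_\eps\iG[\psi]\rangle$. This function is holomorphic, and
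\begin{equation}\label{DQ}
\Delta(z)=1+\frac\lambda z-\frac{\eps\,Q(z)}{1-k(\lambda+z)} .
\end{equation}
We claim that
\begin{equation}\label{Q}
|Q(z)|\leq C,\qquad Q(z)\to\mu\kappa I_l/I_0\quad\textrm{as }(\eps,z)\to(0,i\omega_l).
\end{equation}
For $p=b_\eps h$, the source term of (\ref{r1}) vanishes and that of (\ref{r2}) equals $\E_x[e^{-\Lambda\zeta_1}h(X_{\zeta_1})]$. Hence $\iR_\lambda p=0$ on $[0,1]$ and $\|\iR_\lambda p\|\leq C\|h\|$. By (\ref{defU}) and (\ref{mom}),
\[
U_\lambda(b_\eps h)=\E_1\big[e^{-\lambda\zeta_1}h(X_{\zeta_1})\big]+O(\eps^4\|h\|).
\]
Dynkin's formula gives $\psi(x)=\E_x[2\psi(\alpha X_{\zeta_1})-\int_0^{\zeta_1}\Psi(X_t)dt]$ for $x\geq1$, first for large $\Lambda$ and then by analytic continuation. We take $h=\iG[\psi]$ and use the Markov property at $\zeta_1$. This yields
\begin{equation}\label{layer}
U_\lambda(b_\eps\iG[\psi])=\E_1\Big[e^{-\lambda\zeta_1}\Big(\int_{\zeta_1}^{\zeta_2}\Psi(X_t)dt-2\big(\psi(\alpha X_{\zeta_2})-\psi(\alpha X_{\zeta_1})\big)\Big)\Big]+O(\eps^4).
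\end{equation}
By (\ref{der}), $|\psi'|\leq C$ on $(0,1)$. The event that $X$ exceeds $9/8$ before $\zeta_2$ contributes $O(\eps^4)$. So (\ref{layer}) is $O(\eps)$ by (\ref{mom}).

Now let $(\eps,z)\to(0,i\omega_l)$, so that $k(\Lambda)\to1$. The process $X$ converges to the flow of $\tau$, and (\ref{r1}) and (\ref{defU}) give $U_\Lambda(\tau)\to2I_l$. In particular $U_\lambda(\id)=U_\lambda(\tau)/\lambda\to2I_0>0$, which proves the bound in (\ref{Q}). By (\ref{wkb}), $\Psi\to2I_le^{(1+i\omega_l)(\theta-T)}$ uniformly on $[0,1]$. By (\ref{r2}), $\phi_\Lambda(x)\to1$ also when $x\to1$ from above. Thus $\Psi(x)\to2I_l$ as $x\to1$ and, by (\ref{der}), $\psi'(y)\to I_l/\tau(1/2)$ as $y\to1/2$. Finally, $\E_1[X_{\zeta_2}-X_{\zeta_1}]=\eps\mu\tau(1)+o(\eps)$. With the uniform integrability given by (\ref{mom}), the quantity (\ref{layer}) equals
\[
\eps\mu\Big(2I_l-\frac{\tau(1)}{\tau(1/2)}I_l\Big)+o(\eps)=2\eps\mu\kappa I_l+o(\eps).
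\]
This proves (\ref{Q}).

\medskip\noindent\textbf{Step 2: Location of the eigenvalues.} From (\ref{kexp}) and $k(\lambda)=1$, we get
\[
1-k(\lambda+\mathsf z_l(w))=\eps D_*(w+\omega_l^2)+o(\eps)
\]
locally uniformly in $w$. With (\ref{DQ}) and (\ref{Q}), this is the first assertion. On a small fixed disc, (\ref{kexp}) gives $|1-k(\lambda+z)|\geq c|z|$, so $z\Delta(z)=\lambda+z+O(\eps)$. The simple pole of $\Delta$ cancels the eigenvalue $0$ of $\iL^\dag-\lambda$, and the second assertion follows.

A spectral value $z$ of $\iJ$ with $\Re z\geq0$ is therefore a zero of $\Delta$ outside this disc. Since $|1+\lambda/z|\geq1$, it satisfies $|1-k(\lambda+z)|\leq C\eps$. The bound $|k(\Lambda)|\leq k(\Re\Lambda)$ forces $\Re z=O(\eps)$, and then (\ref{khigh}) forces $|\Im z|\leq C$. By (\ref{kexp}), $z=\mathsf z_l(w)$ with $0<|l|\leq C$, $|w|\leq C$ and $\Re w\geq0$. We conclude with the first assertion and Hurwitz's theorem.
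\end{proof}

\section{Construction of the amplitude equations}

In this section, we fix integers $1\leq d<N$ and make the $N$ harmonics
\[
l_j=10^j,\qquad1\leq j\leq N,
\]
critical. For $m\in\mathbb Z^N$, we write $l(m)=\sum_jm_jl_j$. Note that $l(m)\neq0$ when $0<\sum_j|m_j|\leq8$. The vectors of the canonical basis of $\mathbb Z^N$ are denoted by $\mathbf 1_j$.

\subsection{Choice of the growth law}

We first show that finitely many of the numbers $e_l$ can be prescribed. Since $e_{-l}=\overline{e_l}$, we only consider $l>0$. Fix $D$ and $\tau_0$ as in Assumption \ref{ass}, with $\tau_0(x)=x$ on $[1/L,L]$.

\begin{lemma}\label{growth}
Let $\iI$ be a finite set of positive integers and let $e^*$ range over a compact subset of $\mathbb C^{\iI}$. For small $\rho>0$, there exist $\sigma$ and $\xi$, independent of $e^*$, and $\tau$, depending smoothly on $e^*$ and equal to $\tau_0$ outside $[1/4,2]$, which satisfy Assumption \ref{asseps} and the following properties. For $l\notin\iI$, $\Re e_l=-\omega_l^2$. As $\rho\to0$, uniformly in $e^*$,
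\[
\tau\to\tau_0\textrm{ in }\iC^\infty,\qquad e_l\to e_l^*\quad(l\in\iI),\qquad e_l\to-\omega_l^2-\frac i{T\omega_l}\quad(l\notin\iI).
\]
One may require either $\sigma=0$ or $\sigma>0$.
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, supported in $(-T,2T)$ and equal to $1$ on $[0,T]$. For complex numbers $h_l$, set
\[
h(\theta)=\chi(\theta)\Big[\frac{\theta(T-\theta)}{2T}+\sum_{l\in\iI}2\Re\big(h_l(e^{i\omega_l\theta}-1)\big)\Big],\qquad\hat h_l=\frac1T\int_0^Th(\theta)e^{-i\omega_l\theta}d\theta .
\]
Then $h(0)=h(T)=0$ and $h'(0)-h'(T)=1$. For $l>0$ we have $\hat h_l=h_l-1/(T\omega_l^2)$, where $h_l=0$ if $l\notin\iI$. We choose the $h_l$ so that $i\omega_l\hat h_l-\omega_l^2=e_l^*$ for $l\in\iI$.

For small $\rho$, the map $\Phi(x)=x(1+\rho h(\ln2x))$ is a diffeomorphism of $\R_+$ that fixes $1/2$ and $1$ and equals the identity outside $[1/4,2]$. Define $\tau$ by $\tau\circ\Phi=\Phi'\tau_0$. It is non-decreasing, because $\tau'\to1$ uniformly on $[1/4,2]$. The inverse of $\theta$ on $[0,T]$ is $x(\theta)=\frac12e^\theta(1+\rho h(\theta))$, and $\tau(x(\theta))=x'(\theta)$. An integration by parts then gives
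\[
I_l=\frac T2(1+i\omega_l)\big(1_{\{l=0\}}+\rho\hat h_l\big),\qquad\kappa=\frac\rho{1+\rho h'(0)},\qquad e_l=\frac{\mu\kappa\rho}{D_*(1+\rho\hat h_0)}\,i\omega_l\hat h_l-\omega_l^2 .
\]
Take $\sigma=\rho^2\sigma_1$ and $\xi=\rho\xi_1$ with $\sigma_1+2\E[\xi_1^2]=\mu(0,1)$, where $\sigma_1$ is either $0$ or $\mu(0,1)/2$. Then $D_*/\rho^2\to\mu(0,1)$. The fraction in the formula for $e_l$ is real and tends to $1$, and $\hat h_l$ is real for $l\notin\iI$. The lemma follows.
\end{proof}

\subsection{The normal form and its limit}

Assume that $\Re e_l<0$ for $l\notin\{\pm l_j\}$ and that the $e_{l_j}$ are close to $0$. By Theorem \ref{spec}, $\Delta$ has a simple zero $z_j=\mathsf z_{l_j}(e_{l_j}+o(1))$. We look for an $\iH$-valued polynomial $v(A,\bar A)$ of degree $7$ in $A\in\mathbb C^N$, with $v(0)=0$, and for polynomials $G_j$ of degree $3$ with $G_j(0)=z_j$. We require that $(v,Z=0)$ solves (\ref{sys}), up to terms of degree $8$, when
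\begin{equation}\label{nf}
\frac{dA_j}{ds}=A_j\,G_j\big(|A_1|^2,\dots,|A_N|^2\big).
\end{equation}
We say that the monomial $A^{m^+}\bar A^{m^-}$ has type $m=m^+-m^-$, and a subscript $m$ denotes the part of type $m$ of a series. We normalize the coordinates $A$ by requiring that the series $n=1-1/R$ satisfies
\begin{equation}\label{norm}
n_{\mathbf 1_j}=A_j .
\end{equation}

\begin{lemma}\label{formal}
If the $e_{l_j}$ are close enough to $0$ and $\eps$ is small, this problem has a unique solution. It is polynomial in $\eta$ and continuous in the parameter $e^*$ of Lemma \ref{growth}. For $\eta=0$, the polynomials
\[
\tilde G_j=\frac T{\eps D_*}\big(G_j-ic_\eps\omega_{l_j}\big)
\]
converge as $\eps\to0$ to polynomials $G_j^0$, which depend smoothly on finitely many $e_l$. The limits are determined by $G_j^0(0)=e_{l_j}$, by (\ref{norm}) and by
\begin{equation}\label{rec}
n_0=0,\qquad\Delta_{l(m)}(\iD^0)\,n_m=-W_m\quad(m\neq0),\qquad W=n^2+n^3+\cdots,
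\end{equation}
where $\iD^0$ is the derivation along $A_j'=A_jG_j^0$ and terms of degree $8$ and more are dropped. These statements are locally uniform in the $e_l$.
\end{lemma}

\begin{proof}
Let $\iD$ be the derivation along (\ref{nf}). It preserves types. On truncated polynomials it is a triangular matrix with diagonal entries $m^+\cdot z+m^-\cdot\bar z$. For $m\neq0$ these entries equal $\mathsf z_{l(m)}(w)$ with $w$ close to $0$, and for $m=0$ they are $O(\eps)$. By Theorem \ref{spec}, they avoid the spectrum of $\iL^\dag-\lambda$ in the first case and that of $\iJ$ in the second.

Let $\eta=0$. Since $-\langle v,\id\rangle=R-1=n+W$, the equation to solve can be written in the two forms
\[
\iD v=(\iL^\dag-\lambda)v-n\,\iB U=\iJ v+W\,\iB U .
\]
We solve for $v_m$ with the first form if $m\neq0$ and with the second if $m=0$. Pairing with $\id$ gives the equivalent scalar equations
\begin{equation}\label{receps}
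\Delta(\iD)\,n_m=-W_m\quad(m\neq0),\qquad n_0=-(1/\Delta)(\iD)\,W_0 .
\end{equation}
They are solved by induction on the degree, because $W$ only involves lower degree terms of $n$. For $m\neq0,\pm\mathbf 1_j$, the new unknown is a coefficient of $n_m$. It is multiplied by a number close to $\Delta_{l(m)}(0)$, which is not zero since $l(m)\neq\pm l_j$. For $m=\mathbf 1_j$, the new unknown is a coefficient of $\tilde G_j$. It is multiplied by a divided difference of $\Delta\circ\mathsf z_{l_j}$, which is close to $\Delta_{l_j}'(0)\neq0$. The types $-\mathbf 1_j$ are conjugate to these.

The term $\eta n\iB v$ is at least quadratic. It only changes the right-hand sides of these linear problems, so the solution is polynomial in $\eta$. Continuity in $e^*$ follows from Remark \ref{param}.

Finally, on type $m$ we have $\iD=ic_\eps\omega_{l(m)}+(\eps D_*/T)\tilde\iD$, where $\tilde\iD$ is the derivation associated with $\tilde G$. By Theorem \ref{spec}, each step of the induction for (\ref{receps}) converges to the corresponding step for (\ref{rec}).
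\end{proof}

We now use the non-critical harmonics to control $G^0$. Let $\iI$ consist of the integers $l_j$, $2l_j$, $3l_j$ and $l_j\pm l_i$ for $i<j$, which are all distinct. For $l\notin\iI$, we give $e_l$ its limit value from Lemma \ref{growth}.

\begin{lemma}\label{alg}
There exist signs $\varsigma_{d+1},\dots,\varsigma_N\in\{-1,1\}$ such that, with $\varsigma_1=\dots=\varsigma_d=0$, the following holds. For every $\gamma'>0$, there exist $C_*>0$ and a smooth family $(e_l(a))_{l\in\iI}$, defined for $a$ near $0$ in $\R^{N+N^2}$, such that:
\begin{enumerate}
\item $e_{l_j}(0)=0$, and $\Re e_l(0)<0$ for the other $l$;
\item the map $a\mapsto\big(\Re G_j^0(0),\Re\partial_iG_j^0(0)\big)_{i,j}$ is a local diffeomorphism that vanishes at $a=0$;
\item at $a=0$, the quadratic part of $C_*^{-1}\Re G_j^0(x)-\varsigma_jx_j^2$ has coefficients of modulus less than $\gamma'$.
\end{enumerate}
\end{lemma}

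\begin{proof}
We first take all $e_{l_j}=0$, so that $\iD^0$ raises the degree by at least $2$. Set
\[
g_l=\frac{i\omega_l^3}{1+i\omega_l}=\frac{\omega_l^3}{1+\omega_l^2}(\omega_l+i),\qquad S_l=-\frac1{\Delta_l(0)}=\frac{g_l}{e_l}\quad(l\neq\pm l_j).
\]
Then $\Delta_{l_j}'(0)=1/g_{l_j}$ and $S_{-l}=\overline{S_l}$.

\medskip\noindent\textbf{Step 1: Terms of degree three.} By (\ref{rec}), the quadratic terms of $n$ are $S_{2l_j}A_j^2$, $2S_{l_j+l_i}A_jA_i$ and $2S_{l_j-l_i}A_j\bar A_i$ for $i<j$, and their conjugates. The terms of type $\mathbf 1_j$ and degree $3$ in $n^2+n^3$ then give
\[
\partial_jG_j^0(0)=-g_{l_j}\big(3+2S_{2l_j}\big),\qquad\partial_iG_j^0(0)=-g_{l_j}\big(6+4S_{l_j+l_i}+4S_{l_j-l_i}\big)\quad(i\neq j).
\]
For the $N^2$ integers $l=2l_j$ and $l=l_j\pm l_i$ with $i<j$, we write $1/e_l=-\varrho+it_l$ with $t_l\in\R$. We fix $\varrho>0$ so that $S_{2l_j}\neq-1/2$ for all $j$ and all values of $t_{2l_j}$. This excludes at most $N$ values of $\varrho$.

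The numbers $\Re\partial_iG_j^0(0)$ are affine functions of $t$, and we check that this affine map is invertible. We use the identity $\Im[(\omega+i)(\omega'+i)]=\omega+\omega'$. The entry $\Re\partial_jG_j^0(0)$ depends only on $t_{2l_j}$, with a slope that is a positive multiple of $3\omega_{l_j}$. For $i<j$, the two entries $\Re\partial_iG_j^0(0)$ and $\Re\partial_jG_i^0(0)$ depend only on $(t_{l_j+l_i},t_{l_j-l_i})$. Let $\omega=\omega_{l_j}$ and $\omega'=\omega_{l_i}$. Up to positive factors on the rows and columns, their Jacobian determinant is
\[
\det\begin{pmatrix}2\omega+\omega'&2\omega-\omega'\\ 2\omega'+\omega&2\omega'-\omega\end{pmatrix}=4(\omega'^2-\omega^2)\neq0 .
\]
Hence there is a unique $t^*$ at which all the $\Re\partial_iG_j^0(0)$ vanish. We now let the $e_{l_j}$ be real and take $a=((e_{l_j})_j,t-t^*)$. Since $G_j^0(0)=e_{l_j}$, the differential of the map in the second assertion is block triangular and invertible.

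\medskip\noindent\textbf{Step 2: Terms of degree five.} It remains to choose $e_{3l_j}$, which did not appear in Step 1. We work at $a=0$ and write $S=S_{2l_j}$. The number $e_{3l_j}$ first enters $n$ through the term
\[
n^{(3)}=S_{3l_j}(1+2S)A_j^3
\]
and its conjugate. Among the monomials of degree $5$ and of some type $\mathbf 1_i$, only $A_j^3\bar A_j^2$ is divisible by $A_j^3$ or $\bar A_j^3$. So the only quadratic coefficient of $G^0$ that depends on $e_{3l_j}$ is that of $x_j^2$ in $G_j^0$.

The term $n^{(3)}$ reaches $A_j^3\bar A_j^2$ in three ways. It contributes $3n^{(3)}\bar A_j^2$ to $n^3$ and $2\bar Sn^{(3)}\bar A_j^2$ to $n^2$. It also creates the term $2Sn^{(3)}\bar A_j$ in $n$, which contributes $4Sn^{(3)}\bar A_j^2$ to $n^2$. Up to a quantity independent of all the $e_{3l_i}$, the coefficient of $x_j^2$ in $G_j^0$ is therefore
\[
-g_{l_j}(1+2S)(3+4S+2\bar S)\,S_{3l_j}.
\]
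The factor in front of $S_{3l_j}$ vanishes only for $S=-1/2$, which we have excluded. When $e_{3l_j}$ ranges over $\{\Re e<0\}$, $S_{3l_j}$ ranges over an open half-plane. The real part of the coefficient thus takes all sufficiently large values of at least one sign, which we call $\varsigma_j$ for $j>d$. We make it equal to $\varsigma_jC_*$ for $j>d$, and we take $e_{3l_j}=-1$ for $j\leq d$. The other quadratic coefficients do not depend on $C_*$, so the third assertion holds for large $C_*$.
\end{proof}

\subsection{Reduction to a center manifold}

With the signs of Lemma \ref{alg}, we consider the vector fields on $(0,\infty)^N$ of the form
\begin{equation}\label{poly}
P_j(x)=x_j\Big(p_j+\sum_{i=1}^Np_{ji}x_i+\varsigma_jx_j^2\Big),\qquad p_j,p_{ji}\in\R .
\end{equation}

\begin{prop}\label{ampl}
Let $P$ be of the form (\ref{poly}), let $\iK\subset(0,\infty)^N$ be compact and let $\gamma''>0$. There is a sequence of positive numbers $\nu\to0$ and, for each $\nu$, a system (\ref{sys}) satisfying Assumption \ref{ass} and (\ref{close}), which has an attracting local center manifold of dimension $2N$. On this manifold, in coordinates $(x,\vartheta)\in\iK\times\TT^N$, we have $v=O(\sqrt\nu)$ and
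\begin{gather}
\frac{dx}{ds}=\Theta_\nu\nu^2\big(P(x)+P_\nu(x)\big)+O(\nu^{7/2}),\qquad\frac{d\vartheta}{ds}=\Omega_\nu+\nu H_\nu(x)+O(\nu^{7/2}),\label{polar}\\
R=1+2\sum_j\sqrt{\nu x_j}\cos\vartheta_j+O(\nu).\label{res}
\end{gather}
Here $\Theta_\nu$ has a positive limit, $\Omega_\nu$ is bounded, $H_\nu$ is bounded in $\iC^1(\iK)$ and $\|P_\nu\|_{\iC^1(\iK)}\leq\gamma''$. The remainders are estimated in $\iC^1(\iK\times\TT^N)$. One may require either $\delta=0$ or $\delta>0$.
\end{prop}

\begin{proof}
\textbf{Step 1: Choice of the parameters.} Apply Lemma \ref{alg} with $\gamma'$ small in terms of $\gamma''$ and $\iK$. Restrict $a$ to a closed ball centered at $0$. We take it so small that Lemma \ref{formal} applies, that the strict inequalities of Lemma \ref{alg} hold on the whole ball, and that the local diffeomorphism is injective on it. Apply Lemma \ref{growth} with $e^*=e(a)$.

We fix first $\rho$, then $\eps$, then $\eta$, each small enough. By Lemmas \ref{growth} and \ref{formal}, $\Re\tilde G$ is continuous in $a$ and as close as we wish to $\Re G^0$, uniformly on the ball. The third assertion of Lemma \ref{alg} then holds for $\tilde G$ on the ball. By the stability of the Brouwer degree, the image of
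\[
a\mapsto\big(\Re\tilde G_j(0),\Re\partial_i\tilde G_j(0)\big)_{i,j}
\]
contains a neighborhood of $0$. For every small $\nu>0$, we can therefore choose $a_\nu$ such that
\begin{equation}\label{tune}
\Re\tilde G_j(0)=C_*\nu^2p_j,\qquad\Re\partial_i\tilde G_j(0)=C_*\nu\,p_{ji}.
\end{equation}
Along a sequence $\nu\to0$, $a_\nu$ converges to some $a_0$. At $a_0$, the simple eigenvalues $z_j$ and $\bar z_j$ are purely imaginary. By Theorem \ref{spec}, the rest of the spectrum has negative real part.

\medskip\noindent\textbf{Step 2: The reduced equations.} By Remark \ref{param}, the center manifold theorem (C.1) of Appendix \ref{appC} applies to (\ref{sys}) for $a$ near $a_0$. It gives a $\iC^9$ family of manifolds, which lie in $\{Z=0\}$. The frequencies $\Im z_j=\omega_{l_j}+O(\eps)$ satisfy no integer relation of order at most $8$. Poincar\'e's polynomial changes of coordinates, which depend continuously on $a$, thus bring the reduced field to the form (\ref{nf}) up to a remainder $O(|A|^8)$ whose derivative is $O(|A|^7)$.

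The eigenvector of $\iJ$ for $z_j$ has a non-zero pairing with $\id$, since $z_j$ is not an eigenvalue of $\iL^\dag-\lambda$. We may therefore take the parts of type $\mathbf 1_j$ of the Taylor polynomial of $n$ as new coordinates. This preserves the form (\ref{nf}) and ensures (\ref{norm}). By uniqueness, the $G_j$ are those of Lemma \ref{formal}. With $A_j=\sqrt{\nu x_j}\,e^{i\vartheta_j}$, we obtain
\[
\frac{dx_j}{ds}=2x_j\Re G_j(\nu x)+O(\nu^{7/2}),\qquad\frac{d\vartheta_j}{ds}=\Im G_j(\nu x)+O(\nu^{7/2}).
\]
By (\ref{tune}), this is (\ref{polar}) with $\Theta_\nu=2\eps D_*C_*/T$ and $\|P_\nu\|_{\iC^1(\iK)}\leq C_{\iK}\gamma'+O(\nu)$. Formula (\ref{res}) follows from (\ref{norm}).
\end{proof}

\section{Existence of the attracting manifold}\label{secproof}

In this section, we prove Theorem \ref{main} and its corollary. By approximation, we may assume that $F$ is smooth. We embed $\iX$ in $(0,\infty)^d$ for some $d$, and we denote by $\Pi$ the nearest point projection of a tubular neighborhood onto $\iX$. Normally attracting manifolds are defined in Appendix \ref{appC}. The next lemma adapts the slow-fast construction of \cite{vak} to the fields (\ref{poly}).

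\begin{lemma}\label{net}
There exists $N>d$ such that, for any signs $\varsigma_{d+1},\dots,\varsigma_N$, some field $P$ of the form (\ref{poly}) has a normally attracting compact invariant manifold $\iN\subset(0,\infty)^N$ with the following property. The map $x\mapsto\Pi(x_1,\dots,x_d)$ is a $\iC^1$ diffeomorphism from $\iN$ onto $\iX$, and it carries $P$ to $c_1(F+E_1)$ with $c_1>0$ and $\|E_1\|_{\iC^1}\leq\gamma/2$.
\end{lemma}

\begin{proof}
For large $C$, the manifold $\iX$ is normally attracting for the extension $\tilde F(y)=F(\Pi y)-C(y-\Pi y)$. We work on a compact tubular neighborhood $\mathcal V\subset(0,\infty)^d$ of $\iX$.

Consider the functions $\sqrt{1+\ell(y)}$, where $\ell$ is a linear form with $|\ell|\leq1/2$ on $\mathcal V$. Their closed span in $\iC^1(\mathcal V)$ contains their derivatives with respect to $\ell$ at $\ell=0$. These are non-zero multiples of all the monomials, so the span is dense. We can thus find $N$, forms $\ell_j$ and numbers $q_{ij}$ such that $y_i\sum_{j=d+1}^Nq_{ij}\sqrt{1+\ell_j(y)}$ is as close as we wish to $\tilde F_i(y)$ in $\iC^1(\mathcal V)$.

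Write $y=(x_1,\dots,x_d)$ and consider the system
\[
\dot y_i=c_1y_i\sum_{j>d}q_{ij}\varsigma_j(3-x_j)\quad(i\leq d),\qquad\dot x_j=\varsigma_jx_j\big((x_j-3)^2-1-\ell_j(y)\big)\quad(j>d).
\]
It has the form (\ref{poly}). For $c_1=0$, the graph $x_j=3-\varsigma_j\sqrt{1+\ell_j(y)}$ consists of equilibria, with normal eigenvalues $-2x_j\sqrt{1+\ell_j(y)}<0$. By (C.2), it persists as a slow manifold for small $c_1>0$. The field on this manifold, divided by $c_1$, is $\iC^1$ close to $\tilde F$. By (C.3), this field has a normally attracting manifold $\iN$ that is $\iC^1$ close to $\iX$. The fast directions are contracted at a rate of order $1$ while the rates along $\iN$ are $O(c_1)$, so $\iN$ is also normally attracting in $\R^N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $N$ from Lemma \ref{net}, the signs from Lemma \ref{alg}, and then $P$ and $\iN$ from Lemma \ref{net}. Let $\iK\subset(0,\infty)^N$ be a compact neighborhood of $\iN$ and let $P^1$ be the time-one map of $P$. For every $\omega\in\TT^N$, the manifold $\iN\times\TT^N$ is normally attracting for
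\begin{equation}\label{prod}
(x,\varphi)\mapsto\big(P^1(x),\varphi+\omega\big).
\end{equation}
By compactness, the size of the perturbations allowed in (C.3) can be chosen independently of $\omega$. We apply Proposition \ref{ampl} with $\gamma''$ small in terms of this size, $c_1$ and $\gamma$.

\medskip\noindent\textbf{Step 1: Persistence despite the fast phases.} In the slow time $\Theta_\nu\nu^2s$, the equation for $\vartheta$ in (\ref{polar}) contains a shear of order $1/\nu$. To absorb it, we pass to the covering $\vartheta=J\varphi$, where $\varphi\in\TT^N$ and $J=\lceil\nu^{-5/4}\rceil$. The system becomes
\[
x'=P(x)+P_\nu(x)+O(J\nu^{3/2}),\qquad\varphi'=\textrm{constant}+O\Big(\frac1{J\nu}+\nu^{3/2}\Big),
\]
with remainders estimated in $\iC^1$ with respect to $(x,\varphi)$. Both remainders are $O(\nu^{1/4})$. For small $\nu$, the time-one map is therefore $\iC^1$ close to a map of the form (\ref{prod}).

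By (C.3), its maximal invariant set near $\iN\times\TT^N$ is an exponentially attracting manifold that is $\iC^1$ close to $\iN\times\TT^N$. By maximality, this manifold is invariant under the flow and under the deck transformations. It thus descends to a manifold $\iM$, parametrized by $y=\Pi(x_1,\dots,x_d)$ and $\vartheta$. By (C.1), $\iM$ is exponentially attracting in $\iH\times(0,\infty)$.

In the slow time, the equation for $y$ on $\iM$ is $\iC^1$ close to $y'=c_1(F+E_1)(y)$. Passing from $s$ to the original time $t$ multiplies the vector field by $f(R)$, which equals $1/\lambda+O(\sqrt\nu)$ in $\iC^1$ by (\ref{res}). This proves the second assertion of the theorem, with $c_0=c_1\Theta_\nu\nu^2/\lambda$ and $\Omega=\Omega_\nu/\lambda$.

\medskip\noindent\textbf{Step 2: Positivity.} An orbit on $\iM$ is defined for all $s\in\R$. Along it, $\eta u=U+O(\sqrt\nu)$ solves the linear equation
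\begin{equation}\label{lin}
\partial_s\tilde u=(\iL^\dag-\lambda)\tilde u-\eta\,n(s)\,\iB\tilde u,\qquad\sup_s|n(s)|=O(\sqrt\nu).
\end{equation}
This equation preserves positivity because $1-\eta n>0$. The eigenvalue $0$ of $\iL^\dag-\lambda$ is simple, with a spectral gap that is uniform for $a$ near $a_0$. Exponential dichotomies persist under small bounded perturbations \cite[Section 7.6]{henry}. For small $\nu$, (\ref{lin}) therefore has an invariant splitting into a line close to $\R U$ and a complement on which the solutions decay like $e^{-cs}$, with projections close to the unperturbed ones.

The solution $\eta u$ is bounded as $s\to-\infty$, so it spans this line. Let $\tilde u\geq0$ be the solution of (\ref{lin}) with $\tilde u(-s_0)=U$. Then $\tilde u(0)=C_{s_0}\,\eta u(0)+O(e^{-cs_0})$ with $C_{s_0}\in[1/2,2]$. Letting $s_0\to\infty$, we get $u(0)\geq0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
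Let $F$ be the suspension of a hyperbolic automorphism of $\TT^2$, on its mapping torus $\iX$. For small $\gamma$, the flow on $\iM$ has the global section $\TT^2\times\TT^N$, with bounded return times. The first component of the return map is uniformly close to the automorphism, and hence homotopic to it. The action of the return map on the first real homology group thus has an eigenvalue of modulus greater than $1$. By Manning's theorem \cite{manning}, the topological entropy of a continuous map of a compact manifold is at least the logarithm of the spectral radius of this action. So the return map, and with it the flow, has positive entropy.

For the second claim, let $\iX$ be a circle and let $F$ have as many hyperbolic sinks as required. For small $\gamma$, the product of $\TT^N$ with a short arc around each sink is a trapping region in $\iM$. These regions are disjoint, and each contains an attractor.
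\end{proof}

\section*{Appendix}
\appendix

\section{Some properties of the division times}\label{appA}

\begin{lemma}\label{lemA}
Under Assumption \ref{asseps}, (\ref{mom}) holds with a positive continuous function $\mu(\sigma,\tau(1))$.
\end{lemma}

\begin{proof}
Choose $a>0$ with $a\sigma\sup D\leq\tau(0)/2$, and set $V(x)=1+e^{-a(x-1-\eps)/\eps}$. Then
\[
\iA V\leq-\frac{a\tau(0)}{2\eps}(V-1).
\]
We have $V-1\geq V/2$ on $[0,1+\eps]$ and $b_\eps=1/\eps$ on $[1+\eps,\infty)$. Hence $(\iA-b_\eps)V\leq-cV/\eps$, and
\[
\mathbb P_x(\zeta_1>t)\leq V(x)e^{-ct/\eps}\leq Ce^{-ct/\eps},\qquad x\geq1 .
\]
Since $X_{\zeta_1}\geq1$, the same bound holds for $\zeta_2-\zeta_1$, so $\E_x[\zeta_2^4]\leq C\eps^4$. The Burkholder-Davis-Gundy inequality then gives
\[
\E_x\Big[\sup_{t\leq\zeta_2}|X_t-x|^4\Big]\leq C\,\E_x\big[\zeta_2^4+\delta^2\zeta_2^2\big]\leq C\eps^4 .
\]

Under $\mathbb P_1$, the process $(X_{\eps t}-1)/\eps$ converges in law to $Y_t=\tau(1)t+\sqrt{2\sigma}\,W_t$. The pair $(\zeta_1,\zeta_2)/\eps$ therefore converges in law to the first two points of a Poisson process with conditional intensity $B(Y_t)dt$. Let $\mu>0$ be the mean distance between these points. The exponential tail bound is locally uniform in the parameters. It gives both the convergence of the means and the continuity of $\mu$.
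\end{proof}

\section{The semi-group in a weighted space}\label{appB}

\begin{lemma}\label{lemB}
Under Assumption \ref{ass}, the adjoints of $\iA$ and of $\iA+b\iG$ generate positive $\iC_0$ semi-groups on $\iH$, which are analytic if $\delta>0$. The second one has a non-positive essential growth bound.
\end{lemma}

\begin{proof}
We work on the dual of $\iH$, which is $L^2(m\,dx)$ with $m=x^{\beta-1}(1+x)^{-\beta-6}$. If $\delta=0$, the semi-group of $\iA$ is the composition with the flow of $\tau$. If $\delta>0$, then
\[
\iA\psi=m^{-1}(\delta Dm\psi')'+\tilde\tau\psi'\qquad\textrm{with }|\tilde\tau|\leq C\sqrt D .
\]
So $\iA$ is associated with a closed sectorial form and generates an analytic semi-group. This is the transition semi-group of the diffusion, for which $0$ is an entrance boundary. In both cases, $b\iG$ is bounded, and it is positive up to a multiple of the identity. This proves the first claim.

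For the second claim we change the weight. If $\delta=0$, let $m_0=1/\tau$. If $\delta>0$, take a smooth non-decreasing function $j$, equal to $0$ near $0$ and to $1$ on $[1,\infty)$, and let
\[
m_0(x)=\frac1{\delta D(x)}\int_x^\infty j(y)\exp\Big(-\int_x^y\frac\tau{\delta D}\Big)dy,\qquad\textrm{so that}\quad\tau m_0-\delta(Dm_0)'=j .
\]
In both cases, $m_0$ is a multiple of $x^{\beta-1}$ near $0$, it is constant for large $x$, and $\iA^\dag m_0\leq0$. Let $H$ be smooth and positive, equal to $1$ on $[0,1]$ and to $x^{-7}$ on $[2,\infty)$. For large $\ell$, the weight $m_\ell(x)=m_0(x)H(x/\ell)$ is equivalent to $m$ and satisfies $\iA^\dag m_\ell\leq Cm_\ell/\ell$. Since $2\Re(\bar\psi\iA\psi)\leq\iA|\psi|^2$, the operator $\iA-C/\ell$ is dissipative in $L^2(m_\ell\,dx)$. For $\delta=0$, the boundary term at $0$ has the right sign.

We split the gain term $2b(x)\int\psi(\alpha x)M(d\alpha)$ at $x=6\ell$. The part $x\leq6\ell$ is a Hilbert-Schmidt operator, because $M$ has a bounded density and $b$ vanishes on $[0,1]$. For the other part, $b$ is constant on $[2\ell,\infty)$ and
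\[
2\big\|1_{\{x>6\ell\}}\psi(\alpha\,\cdot)\big\|_{L^2(m_\ell)}\leq2\alpha^3\big\|1_{\{x>2\ell\}}\psi\big\|_{L^2(m_\ell)},\qquad2\alpha^3<1 .
\]
Its sum with the loss term $-b\psi$ is therefore dissipative. Thus $\iA+b\iG$ is a compact perturbation of a generator with growth bound at most $C/\ell$. The essential growth bound does not depend on the choice of an equivalent norm, and we let $\ell\to\infty$.
\end{proof}

\begin{rmq}\label{param}
The parameters of the growth law in Lemma \ref{growth} can be treated as smooth semilinear parameters.

If $\delta=0$, we replace $u$ by $\Phi'\,u\circ\Phi$, which is a positive isomorphism of $\iH$. The transport term becomes that of $\tau_0$. Since $b_\eps$ and the density of $M$ are smooth, the other terms depend smoothly on the parameters in operator norm.

If $\delta>0$, the parameters enter through $\partial_x((\tau-\tau_0)u)$ and $\langle u,\tau\rangle$. The function $\tau-\tau_0$ is supported in $[1/4,2]$, where the diffusion does not degenerate. These terms are therefore bounded, and smooth in the parameters, on the fractional power domain of order $3/4$. The time-one map is locally Lipschitz from $\iH$ into this domain, so exponential attraction in this domain implies exponential attraction in $\iH$.

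In both cases, the simple eigenvalue $\lambda$, the eigenvector $U$ and the resolvents depend smoothly on the parameters.
\end{rmq}

\section{Invariant manifolds}\label{appC}

We use the following three classical results.

\paragraph{(C.1) Center manifolds} (\cite{chowlu} and \cite[Chapter 6]{henry}). Consider $v'=\iJ v+g(v,a)$ in a Hilbert space, with a finite dimensional parameter $a$. Assume that $\iJ$ generates a $\iC_0$ semi-group with negative essential growth bound and has no spectrum in $\{\Re z>0\}$. Assume that $g$ is smooth near $(0,a_0)$, that $g(0,a)=0$ and that $\partial_vg(0,a_0)=0$. If the semi-group is analytic, $g$ may be defined only on a fractional power domain of order less than $1$, which is then the phase space. For every finite $k$ and for $a$ near $a_0$, there is a locally invariant manifold through $0$. It is the graph, over a fixed neighborhood of $0$ in the spectral subspace of the imaginary eigenvalues, of a function of class $\iC^k$ jointly with $a$. Solutions that stay near $0$ approach solutions on this manifold at an exponential rate. A compact invariant set near $0$ that is exponentially attracting within the manifold is exponentially attracting in the phase space.

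\paragraph{(C.2) Slow manifolds} (\cite{fen}). Consider a smooth system $\dot y=c_1p(y,x)$, $\dot x=q(y,x)$. Assume that, for $y$ near a compact smooth domain, $q(y,x_0(y))=0$ and the eigenvalues of $\partial_xq(y,x_0(y))$ have negative real parts. For small $c_1$, there is a locally invariant graph over this domain. It converges to the graph of $x_0$ in $\iC^2$ as $c_1\to0$, and its normal contraction rate stays bounded away from $0$.

\paragraph{(C.3) Persistence} (\cite[Theorem 4.1]{hps}). A compact $\iC^1$ manifold $\iN$ without boundary, invariant under a diffeomorphism or a flow, is \emph{normally attracting} if some iterate contracts its normal bundle, and does so at each point more strongly than it contracts any tangent vector. In this case $\iN$ has a neighborhood in which the maximal invariant set of every sufficiently $\iC^1$ close diffeomorphism or flow is a normally attracting $\iC^1$ manifold. This manifold is exponentially attracting, and it tends to $\iN$ in $\iC^1$ as the perturbation tends to $0$.

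\end{document}
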